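\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\one{\mathbf 1}
\def\dist{\operatorname{dist}}
\def\less{\lesssim}

\begin{document}

\title[Rectangle Atoms and Convolution Operators]{Rectangle Atoms and Product Hardy Space Estimates for Convolution Operators and Square Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the convolution operators and convolution square functions that are bounded on the product Hardy spaces $H^p$ for every $p>0$. The number of parameters is arbitrary, and no smoothness or decay is assumed. It is necessary and sufficient that the operator be uniformly bounded on rectangle $p$-atoms for each $p$, and this is equivalent to an explicit summability condition on the kernel. In contrast, testing on rectangle atoms is insufficient at every fixed exponent. In particular, there is a Fourier multiplier on $\R\times\R$ that is uniformly bounded on rectangle $1$-atoms but unbounded on $L^q$ for every $q\neq2$. Thus the decay hypothesis in R.~Fefferman's boundedness criterion cannot be removed, even for convolution operators.
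\end{abstract}

\maketitle

\section{Introduction}

This article determines which convolution operators and convolution square functions are bounded on all of the product Hardy spaces $H^p$, $p>0$. The answer is that it suffices to test them on rectangle atoms. We also show that this is a feature of the limit $p\to0$. The corresponding statement is false for each fixed exponent, and at $p=1$ it fails in the strongest possible way.

In one parameter, Fefferman and Stein \cite{FS} proved that $L^2$-bounded convolution operators with smooth Calder\'on-Zygmund kernels are bounded on $H^p$. Hart and Lu \cite{HL} treated non-convolution square functions and singular integrals for arbitrarily small $p$, and obtained a necessary and sufficient cancellation condition for the latter. Criteria of this type for the product Hardy spaces of \cite{GS,CF} appear in \cite{HLLL,HLR}. All of these results begin with a smooth kernel. Our aim is a criterion that assumes nothing about the kernel. In one parameter one can at least reduce such a question to atoms. In several parameters this reduction is lost, because Carleson \cite{C} showed that atoms supported on rectangles do not generate the Hardy space.

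We need some definitions. Write $\R^n=\R^{n_1}\times\cdots\times\R^{n_d}$. A \emph{rectangle} is a product $R=I_1\times\cdots\times I_d$ of cubes $I_i\subset\R^{n_i}$, and $H^p$ always denotes the $d$-parameter product Hardy space, so that $H^p=L^p$ for $1<p<\infty$. Given $0<p\leq1$, fix any integer $N\geq\max_i\lfloor n_i(1/p-1)\rfloor$. A \emph{rectangle $p$-atom} is a function $a$, supported in a rectangle $R$, such that
\begin{align*}
\|a\|_{L^2}\leq|R|^{\frac12-\frac1p}\quad\text{and}\quad\int_{\R^{n_i}}a(x)x_i^\alpha\,dx_i=0\quad\text{for }|\alpha|\leq N,\ 1\leq i\leq d.
\end{align*}
By a \emph{convolution operator} we mean an operator $\widehat{Tf}=m\widehat f$ with $m\in L^\infty(\R^n;\ell^2)$. Scalar multipliers are a special case, and if $Tf=(\Lambda_kf)_k$, then $|Tf|$ is the square function $(\sum_k|\Lambda_kf|^2)^{1/2}$. Put
\begin{align*}
\A_p(T)=\sup\{\|Tf\|_{L^p}:f\text{ is a rectangle $p$-atom}\}.
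\end{align*}

The basic result on rectangle atoms is due to R.~Fefferman \cite{F}, and rests on Journ\'e's covering lemma \cite{J1}. It states that for $d=2$ an $L^2$-bounded operator maps $H^p$ into $L^p$ provided that, for some $\delta>0$,
\begin{align}
\int_{(\gamma R)^c}|Ta|^p\leq C\gamma^{-\delta}\label{decay}
\end{align}
for all $\gamma\geq2$ and all rectangle $p$-atoms $a$ supported in $R$. Here $\gamma R$ is the concentric dilate. Journ\'e \cite{J2} showed that the criterion fails for $d\geq3$, but that it survives for convolution operators when $\delta$ is large. See also Carbery and Seeger \cite{CS} for versions in any number of parameters. Condition \eqref{decay} is not necessary, and natural operators violate it \cite{BLRW}. The condition $\A_p(T)<\infty$ is necessary, and we ask what it implies by itself.

For $j\in\Z^d$ write $2^jx=(2^{j_1}x_1,\dots,2^{j_d}x_d)$, and let $\D_j$ be the set of dyadic rectangles whose $i$-th factor has side length $2^{-j_i}$. Inequalities in $\Z^d$ are meant coordinatewise. With the Littlewood-Paley function $\psi$ fixed in Section \ref{s:prelim}, define
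\begin{align*}
K_j=T\big(\psi(2^j\cdot)\big),\qquad [T]_r=\sup_{s\in\Z^d}\Big(\sum_{S\in\D_s}\,\sup_{j\geq s}\,\sup_{x\in S}|K_j(x)|^r\Big)^{\frac1r}.
\end{align*}

\begin{theorem}\label{t:all}
Let $T$ be a convolution operator on a product of any number of Euclidean spaces. The following are equivalent.
\begin{itemize}
\item[(1)] $T$ is bounded on $H^p$ for every $0<p<\infty$.
\item[(2)] $T$ is bounded from $H^p$ into $L^p$ for every $0<p\leq1$.
\item[(3)] $\A_p(T)<\infty$ for every $0<p\leq1$.
\item[(4)] $[T]_r<\infty$ for every $r>0$.
\end{itemize}
\end{theorem}

Condition (4) limits the number of rectangles of each shape on which the kernel is large, but it says nothing about where they lie. For instance, translate the $j$-th Littlewood-Paley piece of a function on $\R$ by $2^{-k^2}$ when $k^2\leq j<(k+1)^2$. This operator and its tensor powers satisfy (4), although they move atoms arbitrarily far relative to their size.

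The implication from (3) to (1) has the following quantitative form.

\begin{theorem}\label{t:quant}
Let $0<p<1$ and let $T$ be a convolution operator with $\A_p(T)<\infty$. Then $T$ is bounded on $H^q$, with norm at most $C\A_p(T)$, for all $0<q<\infty$ such that
\begin{align*}
\Big|\frac1q-\frac12\Big|\leq\frac{1-p}{d}\Big(\frac1p-\frac12\Big).
\end{align*}
\end{theorem}

As $p\to1$ this range shrinks to the single point $q=2$. Our next theorem shows that nothing more is true at $p=1$.

\begin{theorem}\label{t:one}
Let $0\leq\beta<\frac12$. There is a scalar convolution operator $T$ on $\R\times\R$ such that every rectangle $1$-atom $a$, supported in $R$, satisfies
\begin{align*}
\|Ta\|_{H^1}\leq C\qquad\text{and}\qquad\int_{(\gamma R)^c}|Ta|\leq\frac{C}{(\log\log\gamma)^\beta}\quad\text{for }\gamma\geq10,
\end{align*}
but $T$ is not bounded from $H^q$ into $L^q$ for any $0<q<\infty$ with $|\frac1q-\frac12|>\beta$. In particular, for $\beta=0$ the operator is unbounded on $L^q$ for every $q\in(1,\infty)$ other than $2$.
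\end{theorem}

The rectangular $BMO$ norm of a function is the supremum of its pairings with rectangle $1$-atoms. So Theorem \ref{t:one} says that a Fourier multiplier can be bounded on $L^2$ and from $L^\infty$ into rectangular $BMO$, and yet be unbounded on every Lebesgue space in between. It also shows that R.~Fefferman's theorem becomes false, even for convolution operators, if the right side of \eqref{decay} is only required to tend to zero.

A loss in the exponent is unavoidable for smaller $p$ as well.

\begin{theorem}\label{t:loss}
For every $0<p\leq1$ there is a scalar convolution operator $T$ on $\R\times\R$ that maps the rectangle $p$-atoms into a bounded subset of $H^p$, but is not bounded from $H^q$ into $L^q$ whenever
\begin{align*}
\frac1q-\frac12>\frac23\Big(\frac1p-\frac12\Big).
\end{align*}
\end{theorem}

To compare these results, let $q_*(p)$ be the infimum of those $q\leq2$ for which $\A_p(T)<\infty$ forces a convolution operator on $\R\times\R$ to be bounded on $H^q$. Then $q_*(1)=2$, and
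\begin{align*}
\frac{6p}{4+p}\leq q_*(p)\leq\frac{4p}{2-p+p^2}\qquad\text{for }0<p<1.
\end{align*}
For example, testing with $p=2/5$ gives boundedness on $H^1$, while testing with any $p>4/5$ does not. We have not determined the exact value of $q_*(p)$ for $p<1$.

The proofs draw on several known ideas. We extract information about the kernel with random signs, as in Maurey's factorization theory \cite{M}. In place of Journ\'e's lemma we use the cross-section argument of Nagel and Stein \cite{NS}, one variable at a time. Our counterexamples are built from translated Littlewood-Paley pieces, a device that goes back to \cite{LMR}. They are tested on a variant of Carleson's set, in the recursive form described by Tao \cite{T}. The new point is a choice of translations that pulls this set apart while changing very little at the scale of any one rectangle.

Section \ref{s:prelim} fixes notation and collects standard tools. Section \ref{s:kernel} derives kernel estimates from rectangle atoms, and Section \ref{s:bounds} uses them to prove Theorems \ref{t:all} and \ref{t:quant}. Section \ref{s:tree} constructs the building blocks of the counterexamples. These are assembled in Section \ref{s:final}.

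\section{Preliminaries}\label{s:prelim}

We write $X\less Y$ if $X\leq CY$, where $C$ may depend on the dimensions, the exponents, $N$, and the fixed auxiliary functions. The letter $B$ denotes an exponent that can be taken as large as we wish. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Dyadic rectangles are half-open, $x_R$ is the lower corner of $R$, and $\tau_j$ is the common volume of the rectangles in $\D_j$. For $R\in\D_j$ we put
\begin{align*}
k_R(x)=|K_j(x-x_R)|.
\end{align*}

Fix Schwartz functions $\phi=\phi_1\otimes\cdots\otimes\phi_d$ and $\psi=\psi_1\otimes\cdots\otimes\psi_d$ with real Fourier transforms, as follows. The function $\widehat\phi_i$ is supported in $\{\frac1{16}\leq|\xi_i|\leq\frac14\}$ and $\sum_k\widehat\phi_i(2^{-k}\xi_i)=1$ for $\xi_i\neq0$. The function $\widehat\psi_i$ equals $1$ on that annulus and is supported in $\{\frac1{32}<|\xi_i|<\frac12\}$. Let $Q_j$ have multiplier $\widehat\phi(2^{-j}\xi)$, and for scalar or $\ell^2$-valued $f$ set
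\begin{align*}
\|f\|_{H^q}=\Big\|\Big(\sum_{j\in\Z^d}|Q_jf|^2\Big)^{\frac12}\Big\|_{L^q}.
\end{align*}
Bounds on $H^q$ are understood to hold on the dense subspace $H^q\cap L^2$. The sampling theorem gives $Q_jf=\sum_{R\in\D_j}Q_jf(x_R)\psi(2^j(\cdot-x_R))$ in $L^2$. Hence every convolution operator satisfies
\begin{align}
Q_jTf=\sum_{R\in\D_j}Q_jf(x_R)K_j(\cdot-x_R)\quad\text{in }L^2.\label{sampling}
\end{align}

The following facts are standard. Parts (a) and (b) are the product versions of the Plancherel-P\'olya and synthesis inequalities of \cite{FJ}, obtained by using the strong maximal operator $\mathcal M$ in place of the Hardy-Littlewood operator. See \cite{ST,BCHYY} for these, and \cite{CF,HLR} for (c).

\begin{proposition}\label{p:standard}
Let $0<q<\infty$.
\begin{itemize}
\item[(a)] If each $F_\lambda\in L^2$ has spectrum in $\{\xi:|\xi_i|\leq4\cdot2^{j_i(\lambda)}\text{ for all }i\}$, then
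\begin{align*}
\Big\|\Big(\sum_\lambda\sum_{R\in\D_{j(\lambda)}}\sup_R|F_\lambda|^2\,\one_R\Big)^{\frac12}\Big\|_{L^q}\less\Big\|\Big(\sum_\lambda|F_\lambda|^2\Big)^{\frac12}\Big\|_{L^q}.
\end{align*}
\item[(b)] Let $\varrho=\varrho_1\otimes\cdots\otimes\varrho_d$ with $\widehat\varrho_i\in C_0^\infty(\R^{n_i}\setminus\{0\})$, and let $\varrho_R=\varrho(2^j(\cdot-x_R))$ for $R\in\D_j$. Then finite sums satisfy
\begin{align*}
\Big\|\sum_Rc_R\varrho_R\Big\|_{H^q}\less\Big\|\Big(\sum_R|c_R|^2\one_R\Big)^{\frac12}\Big\|_{L^q}.
\end{align*}
\item[(c)] For $f\in L^2$ we have $\|f\|_{L^q}\less\|f\|_{H^q}$, and the two sides are comparable if $q>1$. If $q\leq1$, then $\|a\|_{H^q}\less1$ for all rectangle $q$-atoms $a$.
\end{itemize}
\end{proposition}

The same statements hold for $\ell^2$-valued functions. We also need two elementary decompositions. The first passes from $\psi$ to compactly supported functions.

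\begin{proposition}\label{p:psi}
We can write $\psi=\sum_{\nu\in\N_0^d}\theta^\nu$, where $\theta^\nu$ is supported in $\{x:|x_i|\leq2^{\nu_i}\text{ for all }i\}$, has vanishing moments up to order $N$ in each variable, and satisfies $\|\theta^\nu\|_{L^2}\less2^{-B|\nu|}$.
\end{proposition}

\begin{proof}
By taking tensor products we may assume $d=1$. Restrict $\psi$ to the ball of radius $2^\nu$, subtract its orthogonal projection onto the polynomials of degree at most $N$ on that ball, and call the result $\eta^\nu$. All moments of $\psi$ vanish, so its moments over the ball are the negatives of its moments over the complement. These decay rapidly in $2^\nu$, and hence $\|\psi-\eta^\nu\|_{L^2}\less2^{-B\nu}$. Take $\theta^0=\eta^0$ and $\theta^\nu=\eta^\nu-\eta^{\nu-1}$ for $\nu\geq1$.
\end{proof}

The second cuts the Littlewood-Paley pieces of an atom into compactly supported parts.

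\begin{proposition}\label{p:local}
On $\R\times\R$, let $\Theta_j$ have multiplier $\vartheta_1(2^{-j_1}\xi_1)\vartheta_2(2^{-j_2}\xi_2)$, where $\vartheta_i\in C_0^\infty(\R\setminus\{0\})$. Let $a$ be a rectangle $p$-atom. Then $\Theta_ja=\sum_Sa_j^S$, where $S$ runs over dyadic rectangles, $a_j^S$ is supported in $S$, $a^S_j=0$ for $S\in\D_s$ unless $j\geq s$, and
\begin{align}
\sum_S|S|^{1-\frac p2}\Big(\sum_j\|a_j^S\|_{L^2}^2\Big)^{\frac p2}\less1.\label{local}
\end{align}
\end{proposition}

\begin{proof}
We first work in one variable. Given an interval $I$, let $X_I\subset L^2(I)$ consist of the functions with vanishing moments up to order $N$, and choose $k_0$ with $2^{-k_0}\leq|I|<2^{1-k_0}$. For a dyadic interval $J$ of length $2^{-k}$, put $\mathcal K(J)=\{k\}$ if $k<k_0$ and $\mathcal K(J)=\{k_0,k_0+1,\dots\}$ if $k=k_0$. Shorter intervals are not used. Define $V_J:X_I\to L^2(\R;\ell^2)$ by $V_Jf=(\one_J\Theta_lf)_{l\in\mathcal K(J)}$. Then
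\begin{align*}
\|V_J\|\less\Big(\frac{|I|}{|J|}\Big)^{N+\frac32}\Big(1+\frac{\dist(I,J)}{|J|}\Big)^{-B}.
\end{align*}
For $k<k_0$ this follows by subtracting a Taylor polynomial from the kernel of $\Theta_k$ and using $\|f\|_{L^1}\leq|I|^{1/2}\|f\|_{L^2}$. For $k=k_0$ it follows from Plancherel's theorem if $\dist(I,J)\leq|J|$, and from the rapid decay of the kernels otherwise. Since $p(N+2)>1$, we obtain
\begin{align}
\sum_J|J|^{1-\frac p2}\|V_J\|^p\less|I|^{1-\frac p2}.\label{local1}
\end{align}

An atom supported in $I_1\times I_2$ belongs to the Hilbert tensor product $X_{I_1}\otimes X_{I_2}$. For $S=J_1\times J_2$ let $a_j^S=\one_S\Theta_ja$ if $j\in\mathcal K(J_1)\times\mathcal K(J_2)$, and $a_j^S=0$ otherwise. Then $\sum_Sa_j^S=\Theta_ja$, and $(a_j^S)_j=(V_{J_1}\otimes V_{J_2})a$ has norm at most $\|V_{J_1}\|\|V_{J_2}\|\|a\|_{L^2}$. So \eqref{local} follows from \eqref{local1}.
\end{proof}

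\section{Kernel Estimates from Rectangle Atoms}\label{s:kernel}

In this section $0<p\leq1$, $\frac1r=\frac1p-\frac12$, and $T$ is a convolution operator with $\A_p(T)\leq1$. We first test $T$ on atoms that contain many scales at once.

\begin{lemma}\label{l:random}
For any finite family of indices $j(\lambda)\geq0$, points $y_\lambda\in[-1,1]^n$, and numbers $c_\lambda\geq0$,
\begin{align*}
\Big\|\Big(\sum_\lambda c_\lambda^2|K_{j(\lambda)}(\cdot-y_\lambda)|^2\Big)^{\frac12}\Big\|_{L^p}\less\Big(\sum_\lambda c_\lambda^2\tau_{j(\lambda)}\Big)^{\frac12}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\theta^\nu_\lambda=\theta^\nu(2^{j(\lambda)}(\cdot-y_\lambda))$, with $\theta^\nu$ as in Proposition \ref{p:psi}. For any signs $\epsilon_\lambda$, the function $f=\sum_\lambda\epsilon_\lambda c_\lambda\theta_\lambda^\nu$ is a multiple of a rectangle $p$-atom on a rectangle of volume $\less2^{n|\nu|}$. Therefore $\|Tf\|_{L^p}^p\less2^{n|\nu|}\|f\|_{L^2}^p$. Averaging over the signs and using the Khintchine-Kahane inequality gives
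\begin{align*}
\Big\|\Big(\sum_\lambda c_\lambda^2|T\theta^\nu_\lambda|^2\Big)^{\frac12}\Big\|_{L^p}^p\less2^{(n-Bp)|\nu|}\Big(\sum_\lambda c_\lambda^2\tau_{j(\lambda)}\Big)^{\frac p2}.
\end{align*}
By translation invariance, $K_{j(\lambda)}(\cdot-y_\lambda)=\sum_\nu T\theta_\lambda^\nu$. Take $B>n/p$ and sum in $\nu$, using the triangle inequality in $\ell^2$ and the subadditivity of $\|\cdot\|_{L^p}^p$.
\end{proof}

\begin{proposition}\label{p:kernel}
We have $[T]_r\less1$ and
\begin{align}
\sum_{S\in\D_j}\sup_S|K_j|^p\less1\quad\text{for all }j\in\Z^d.\label{single}
\end{align}
\end{proposition}

\begin{proof}
Conjugating $T$ by a dilation $x\mapsto2^sx$ preserves $\A_p(T)$. So it is enough to prove \eqref{single} for $j=0$, and to bound the sum defining $[T]_r$ for $s=0$. Lemma \ref{l:random} with one term gives $\|K_0\|_{L^p}\less1$, and \eqref{single} follows from Proposition \ref{p:standard}(a).

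For $S\in\D_0$ put
\begin{align*}
e_j(S)=\Big(\frac1{\tau_j}\int_S|K_j|^2\Big)^{\frac12},\qquad e(S)=\sup_{j\geq0}e_j(S).
\end{align*}
Take finitely many cubes $S\in\D_0$, and for each choose $j(S)\geq0$ and $c_S\geq0$. The functions $K_j$ are continuous. So Lemma \ref{l:random}, applied to Riemann sums, and Fatou's lemma give
\begin{align*}
\int_{\R^n}\Big(\sum_S\frac{c_S^2}{\tau_{j(S)}}\int_{[-1,1]^n}|K_{j(S)}(x-y)|^2dy\Big)^{\frac p2}dx\less\Big(\sum_Sc_S^2\Big)^{\frac p2}.
\end{align*}
If $x\in S$, then $S\subset x-[-1,1]^n$. Hence the left side is at least $\sum_Sc_S^pe_{j(S)}(S)^p$. Choose $c_S=e_{j(S)}(S)^{r/2}$. Since $p(1+\frac r2)=r$, we find $\sum_Se_{j(S)}(S)^r\less1$. The choices were arbitrary, so $\sum_Se(S)^r\less1$.

Finally, let $\Phi$ be a Schwartz function with $\widehat\Phi=1$ on the support of $\widehat\psi$. Then $K_j=\tau_j^{-1}\Phi(2^j\cdot)*K_j$. For $j\geq0$ we have $|2^jy|\geq|y|$, so the Cauchy-Schwarz inequality on each unit cube gives
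\begin{align*}
\sup_S|K_j|\less\sum_{S'\in\D_0}(1+\dist(S,S'))^{-B}e(S').
\end{align*}
For large $B$ this convolution is bounded on $\ell^r(\Z^n)$, which completes the proof.
\end{proof}

\section{Hardy Space Bounds for Convolution Operators}\label{s:bounds}

We now prove Theorems \ref{t:all} and \ref{t:quant}. The next lemma takes us from single rectangles to arbitrary collections of rectangles. It is the source of the factor $d$ in Theorem \ref{t:quant}.

\begin{lemma}\label{l:max}
Suppose that $[T]_r\leq1$ for some $r>0$. For any finite collection of dyadic rectangles $R$ and numbers $\alpha_R\geq0$,
\begin{align*}
\int_{\R^n}\max_R\alpha_Rk_R^{dr}\less\int_{\R^n}\max_R\alpha_R\one_R.
\end{align*}
\end{lemma}

\begin{proof}
Fix $i$. For a dyadic cube $I\subset\R^{n_i}$ of side length $2^{-l}$ define
\begin{align*}
\omega_I(x_i)&=\sup\{|K_j(z)|^r:j_i\geq l,\ z_i\in x_i-I\},\\
u(I)&=\sup\{|K_j(z)|^r:j_i\geq l,\ z_i\in I\},
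\end{align*}
where the other coordinates of $j$ and $z$ are unrestricted.

We claim that $\sum_Ju(J)\leq1$, the sum being over the dyadic cubes of side length $2^{-l}$. Indeed, take finitely many $J$ and one admissible pair $(j,z)$ for each. Choose $s\in\Z^d$ with $s_i=l$ that lies below all the selected $j$. The selected points $z$ lie in distinct rectangles of $\D_s$, so the claim follows from $[T]_r\leq1$. Since $\omega_I\leq\sum_Ju(J)\one_{I+J}$, we get $\int\omega_I\leq2^{n_i}|I|$. Also $\omega_{I'}\leq\omega_I$ when $I'\subset I$.

Now take finitely many numbers $\beta_I\geq0$, and let $\mathcal I_t$ be the set of maximal cubes among those with $\beta_I>t$. By monotonicity, $\max_I\beta_I\omega_I\leq\int_0^\infty\sum_{I\in\mathcal I_t}\omega_I\,dt$. Therefore
\begin{align}
\int_{\R^{n_i}}\max_I\beta_I\omega_I\leq2^{n_i}\int_0^\infty\sum_{I\in\mathcal I_t}|I|\,dt=2^{n_i}\int_{\R^{n_i}}\max_I\beta_I\one_I.\label{onevar}
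\end{align}

For $R=I_1\times\cdots\times I_d$ we have $k_R(x)^r\leq\omega_{I_i}(x_i)$ for every $i$, and so $k_R(x)^{dr}\leq\prod_i\omega_{I_i}(x_i)$. Apply \eqref{onevar} in each variable in turn, with the other variables fixed. This replaces each factor $\omega_{I_i}$ by $\one_{I_i}$.
\end{proof}

\begin{proposition}\label{p:suff}
Let $0<p<1$ and $r>0$. Suppose that $[T]_r\leq1$ and that $\sum_{S\in\D_j}\sup_S|K_j|^p\leq1$ for all $j$. Then $\|Tf\|_{H^q}\less\|f\|_{H^q}$ for all $0<q<\infty$ with $|\frac1q-\frac12|\leq\frac{1-p}{dr}$.
\end{proposition}

\begin{proof}
The second hypothesis implies
\begin{align}
k_R\leq1,\qquad\sum_{R\in\D_j}k_R(x)^p\leq1,\qquad\int k_R^p\leq|R|.\label{schur}
\end{align}
First let $q<2$, and put $c_R=|Q_jf(x_R)|$ for $R\in\D_j$. By \eqref{sampling}, \eqref{schur}, and the Cauchy-Schwarz inequality,
\begin{align*}
\sum_j|Q_jTf|^2\leq\sum_Rc_R^2k_R^{2-p}.
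\end{align*}
Put $g=(\sum_Rc_R^2\one_R)^{1/2}$. Proposition \ref{p:standard}(a) gives $\|g\|_{L^q}\less\|f\|_{H^q}$, so it suffices to show that
\begin{align}
\int\Big(\sum_Rc_R^2k_R^{2-p}\Big)^{\frac q2}\less\int g^q.\label{goal}
\end{align}
By monotone convergence we may restrict both sums to finitely many $R$, all with $c_R>0$.

Let $h_R=(|R|^{-1}\int_Rg^{q/2})^{2/q}$. Since $q-2<0$, Jensen's inequality gives $|R|h_R^{q-2}\leq\int_Rg^{q-2}$. Define
\begin{align*}
F=\sum_Rc_R^2h_R^{q-2}k_R^p,\qquad W=\max_Rh_R^{2-q}k_R^{2-2p}.
\end{align*}
Then $\sum_Rc_R^2k_R^{2-p}\leq FW$, and by \eqref{schur},
\begin{align*}
\int F\leq\sum_Rc_R^2\int_Rg^{q-2}=\int g^q.
\end{align*}
The assumption on $q$ says exactly that $(2-2p)\frac q{2-q}\geq dr$. Using $k_R\leq1$, Lemma \ref{l:max}, and the $L^2$ bound for the strong maximal operator, we obtain
\begin{align*}
\int W^{\frac q{2-q}}\leq\int\max_Rh_R^qk_R^{dr}\less\int\max_Rh_R^q\one_R\leq\int\mathcal M(g^{q/2})^2\less\int g^q.
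\end{align*}
H\"older's inequality with exponents $\frac2q$ and $\frac2{2-q}$ now proves \eqref{goal}.

The argument uses only $|K_j|$, and it allows $f$ to be $\ell^2$-valued. It therefore applies to the adjoint of $T$, whose kernels are $\overline{K_j(-x)}$. This gives the case $q>2$ by duality, and $q=2$ follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quant}]
Combine Propositions \ref{p:kernel} and \ref{p:suff}, with $\frac1r=\frac1p-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Proposition \ref{p:standard}(c) shows that (1) implies (2) and that (2) implies (3). Proposition \ref{p:kernel} shows that (3) implies (4) for $r\leq2$, and $[T]_r$ is non-increasing in $r$. Finally, assume (4) and fix $q$. Choose $p=r<1$ so small that $|\frac1q-\frac12|\leq\frac{1-r}{dr}$. Taking $s=j$ in the definition of $[T]_r$ shows that a multiple of $T$ satisfies both hypotheses of Proposition \ref{p:suff}. Hence (1) holds.
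\end{proof}

\section{Multipliers Indexed by a Tree}\label{s:tree}

From now on we work on $\R\times\R$. Let $M\geq2$ be a power of $2$, let $L\geq1$ be an integer, and let $\Gamma$ be a subgroup of $G=(\Z/M\Z)^2$. Implicit constants do not depend on $M$ or $L$. We use two choices:
\begin{itemize}
\item[(I)] $M=2$ and $\Gamma=\{(0,0),(1,1)\}$;
\item[(II)] $M$ is arbitrary and $\Gamma=\{(0,0)\}$.
\end{itemize}
Regard the cosets of $\Gamma$ as the letters of an alphabet of size $b$. Thus $b=2$ in case (I) and $b=M^2$ in case (II). A \emph{node} is a word of length at most $L$, possibly empty. It is a \emph{leaf} if it has length $L$, and \emph{inner} otherwise. We write $v\prec w$ if $v$ is a proper prefix of $w$, and then $w[v]$ denotes the letter that follows $v$ in $w$.

Fix an ordering of the alphabet. Let $<_1$ be the lexicographic order on the nodes, and let $<_2$ be the lexicographic order for the reversed alphabet. In both orders a word precedes its extensions, and the words with a given prefix form an interval. For an inner node $v$ and a leaf $w$,
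\begin{align}
v<_1w\ \text{ and }\ v<_2w\quad\Longleftrightarrow\quad v\prec w.\label{orders}
\end{align}

We use these orders to assign scales. Put $\kappa=2L+10$. If $v$ is the $k$-th node in the order $<_i$, set
\begin{align*}
P_i(v)=\kappa k,\qquad\ell_i(v)=M^{-P_i(v)}.
\end{align*}
For a leaf $w$ define $j(w)\in\Z^2$ by $2^{-j_i(w)}=\ell_i(w)$. The indices of distinct leaves differ by more than $10$ in each coordinate.

Next we attach a random translation to each leaf $w$. For inner nodes $v$ let $\zeta_v=(\zeta_{v,1},\zeta_{v,2})\in G$ be independent random variables, with $\zeta_v$ uniform on the coset $w[v]$ if $v\prec w$, and uniform on $\Gamma$ otherwise. Identify $\Z/M\Z$ with $\{0,\dots,M-1\}$ and put
\begin{align}
Z_w=\Big(\sum_{v<_1w}\zeta_{v,1}\ell_1(v),\ \sum_{v<_2w}\zeta_{v,2}\ell_2(v)\Big),\label{Z}
\end{align}
where the sums are over inner nodes. The law $\mu_w$ of $Z_w$ is supported in $2^{-j(w)}\Z^2\cap[0,1)^2$.

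Fix $\chi\in C_0^\infty((\frac12,4))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[1,3]$. Let $\Delta_j$ have multiplier $\chi(2^{-j_1}\xi_1)\chi(2^{-j_2}\xi_2)$, and define
\begin{align}
Uf=\sum_{w\text{ a leaf}}\mu_w*\Delta_{j(w)}f.\label{U}
\end{align}
The summands have disjoint frequency supports, so the multiplier of $U$ is bounded by $1$.

We first show that a single rectangle sees few of these translations. Fix $s\in\Z^2$, and call a leaf $w$ \emph{admissible} if $j(w)\geq s$. Let $D_i$ be the set of inner nodes with $M\ell_i(v)>2^{-s_i}$. If $v\in D_i$ and $w$ is admissible, then $\ell_i(w)<M\ell_i(v)$, and so $v<_iw$. Let $Z_w^s$ be obtained from \eqref{Z} by restricting the $i$-th sum to $D_i$. Summing a geometric series gives
\begin{align}
Z_w-Z_w^s\in[0,2^{-s_1})\times[0,2^{-s_2}).\label{fine}
\end{align}
Put $\sigma_s(z)=\max\{\P(Z_w^s=z):w\text{ admissible}\}$, with $\sigma_s=0$ if no leaf is admissible.

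\begin{lemma}\label{l:count}
In case (I), $\sum_z\sigma_s(z)\leq2$. In case (II), $\sigma_s$ is the indicator function of a set with at most $M^2+2LM$ elements.
\end{lemma}

\begin{proof}
The sets $D_1$ and $D_2$ are closed under taking prefixes. By \eqref{orders}, every element of $D_1\cap D_2$ is a prefix of every admissible leaf. So if there is an admissible leaf, then $D_1\cap D_2$ is a chain of $h\geq0$ words, of lengths $0,\dots,h-1$, and all admissible leaves agree in the letters before the $h$-th.

In case (I), $Z_w^s$ is a fixed function of the variables $\zeta_v$ with $v\in D_1\cap D_2$, together with a single coordinate of $\zeta_v$ for each other $v\in D_1\cup D_2$. A single coordinate is uniform on $\{0,1\}$, whichever coset $\zeta_v$ is drawn from. Hence the law of $Z_w^s$ depends only on the $h$-th letter of $w$, and does not depend on $w$ at all if $h=0$. So there are at most two such laws.

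In case (II), $Z_w^s$ is not random, and only the prefixes of $w$ contribute to it. Let $h_i$ be the number of prefixes of $w$ in $D_i$. Then $\min(h_1,h_2)=h$, and the $i$-th coordinate of $Z_w^s$ is determined by the longest of those prefixes and the $i$-th coordinate of the next letter. The leaves with $h_1=h_2=h$ therefore give at most $M^2$ values.

Suppose that $h_1>h=h_2$. Let $v$ be the longest prefix of $w$ in $D_1$, and let $u$ be the last element of $D_1$ in the order $<_1$. Since $v\leq_1u<_1w$, the word $v$ is a prefix of $u$. So $v$ is determined by its length $h_1-1$, and it contains the first $h$ letters of $w$. Thus $Z_w^s$ is determined by $h_1$ and the first coordinate of $w[v]$, which leaves at most $LM$ values. The case $h_2>h$ is symmetric.
\end{proof}

\begin{lemma}\label{l:atoms}
In case (I), $\|Ua\|_{H^1}\less1$ for all rectangle $1$-atoms $a$. In case (II), for $0<p\leq1$ and all rectangle $p$-atoms $a$,
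\begin{align*}
\|Ua\|_{H^p}\less(M^2+2LM)^{\frac1p-\frac12}.
\end{align*}
\end{lemma}

\begin{proof}
The product $Q_j\Delta_{j(w)}$ vanishes unless $j-j(w)\in\{2,\dots,5\}^2$, and for each $j$ this happens for at most one leaf. Treating the sixteen possible differences separately, it is enough to estimate
\begin{align*}
\Big\|\Big(\sum_w|\mu_w*\Theta_{j(w)}a|^2\Big)^{\frac12}\Big\|_{L^p}^p\leq\sum_S\Big\|\Big(\sum_w|\mu_w*a^S_{j(w)}|^2\Big)^{\frac12}\Big\|_{L^p}^p,
\end{align*}
where $\Theta_j$ and $a_j^S$ are as in Proposition \ref{p:local}.

Fix $S\in\D_s$. Only admissible leaves contribute to its term. Split $\mu_w=\sum_z\mu_{w,z}$ according to the value $z$ of $Z_w^s$. The measure $\mu_{w,z}$ has mass $\pi_w(z)=\P(Z_w^s=z)\leq\sigma_s(z)$. By \eqref{fine}, the function $\mu_{w,z}*a_{j(w)}^S$ is supported in a rectangle of area $4|S|$ that does not depend on $w$. Two applications of H\"older's inequality bound the term of $S$ by
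\begin{align*}
&(4|S|)^{1-\frac p2}\sum_z\Big(\sigma_s(z)\sum_w\pi_w(z)\|a^S_{j(w)}\|_{L^2}^2\Big)^{\frac p2}\\
&\hspace{2cm}\leq(4|S|)^{1-\frac p2}\Big(\sum_z\sigma_s(z)^{\frac p{2-p}}\Big)^{1-\frac p2}\Big(\sum_j\|a_j^S\|_{L^2}^2\Big)^{\frac p2}.
\end{align*}
The result follows from Lemma \ref{l:count} and \eqref{local}.
\end{proof}

The next lemma shows that the translations nevertheless spread a set of area $O(1/(bL))$ over half of the unit square.

\begin{lemma}\label{l:lower}
Let $0<q<2$. In both cases there is a Schwartz function $f$, with spectrum in $\bigcup_w2^{j(w)}[1,3]^2$, such that
\begin{align*}
\|f\|_{H^q}\less(bL)^{\frac12-\frac1q}\qquad\text{and}\qquad\|Uf\|_{L^q}\gtrsim1.
\end{align*}
\end{lemma}

\begin{proof}
For $x\in[0,1)^2$ and an inner node $v$, let $\delta_v(x)\in G$ have as its $i$-th coordinate the base $M$ digit of $x_i$ in place $P_i(v)$. Under Lebesgue measure the $\delta_v$ are independent and uniform on $G$. For each leaf put
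\begin{align*}
E_w=\{x\in[0,1)^2:\delta_v(x)\in\Gamma\text{ for all }v\prec w\},
\end{align*}
and let $\Omega=\bigcup_wE_w$. By \eqref{orders}, $E_w$ is a union of rectangles from $\D_{j(w)}$. It has area $b^{-L}$, so $\sum_w|E_w|=1$.

Conditioning on the digits at the root shows that $|\Omega|=t_L/b$, where $t_1=1$ and
\begin{align*}
t_{l+1}=1-(1-t_l/b)^b\leq1-(1-t_l/2)^2=t_l-t_l^2/4.
\end{align*}
Then $1/t_{l+1}\geq1/t_l+1/4$, and hence $|\Omega|\leq4/(bL)$.

Call $x\in[0,1)^2$ \emph{good} if, for $i=1,2$ and every node $v$, at least one of the $\kappa-1$ digits of $x_i$ immediately before place $P_i(v)$ is non-zero. There are at most $2M^{2L}$ nodes, so the points that are not good have total area at most $4M^{2L+1-\kappa}\leq\frac12$.

Given a good point $x$, define a leaf $w$ one letter at a time by the rule $w[v]=\delta_v(x)+\Gamma$. Subtract $Z_w$ from $x$ in base $M$. A borrow created at a place $P_i(v)$ is absorbed by the $\kappa-1$ digits before it, since they are not all zero. Therefore $x-Z_w\in[0,1)^2$, and $\delta_v(x-Z_w)=\delta_v(x)-\zeta_v\in\Gamma$ for all $v\prec w$. We conclude that
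\begin{align}
\max_w\P(x-Z_w\in E_w)=1\quad\text{for every good }x.\label{spread}
\end{align}

Choose $\varrho_1$ with $\widehat\varrho_1\in C_0^\infty((1,3))$ and $\sum_{k\in\Z}\widehat\varrho_1(\xi+k)=1$. Then $\varrho=\varrho_1\otimes\varrho_1$ equals $1$ at the origin and vanishes at all other points of $\Z^2$. For signs $\epsilon_w$ put
\begin{align*}
f_w=\sum_{R\in\D_{j(w)},\,R\subset E_w}\varrho_R,\qquad f=\sum_w\epsilon_wf_w.
\end{align*}
By Proposition \ref{p:standard}(b) and H\"older's inequality,
\begin{align*}
\|f\|_{H^q}\less\Big\|\Big(\sum_w\one_{E_w}\Big)^{\frac12}\Big\|_{L^q}\leq|\Omega|^{\frac1q-\frac12}\less(bL)^{\frac12-\frac1q}.
\end{align*}

Also $Uf=\sum_w\epsilon_w\,\mu_w*f_w$. The function $f_w$ agrees with $\one_{E_w}$ on the lattice $2^{-j(w)}\Z^2$, which carries $\mu_w$. So $(\mu_w*f_w)(x_R)=\P(x-Z_w\in E_w)$ whenever $x\in R\in\D_{j(w)}$. Average over the signs. Khintchine's inequality, Proposition \ref{p:standard}(a), and \eqref{spread} give
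\begin{align*}
\E\|Uf\|_{L^q}^q\gtrsim\Big\|\Big(\sum_w|\mu_w*f_w|^2\Big)^{\frac12}\Big\|_{L^q}^q\gtrsim\int\max_w\P(x-Z_w\in E_w)^qdx\geq\frac12.
\end{align*}
Some choice of signs therefore has both required properties.
\end{proof}

Finally, we record a crude estimate away from the support of an atom.

\begin{lemma}\label{l:tail}
In case (I), if $a$ is a rectangle $1$-atom supported in $R$ and $\gamma\geq2$, then
\begin{align*}
\int_{(\gamma R)^c}|Ua|\less2^{8^{L+1}}\gamma^{-\frac12}.
\end{align*}
\end{lemma}

\begin{proof}
All the lengths $\ell_i(w)$ lie in $[\lambda,1]$, where $\lambda=2^{-\kappa2^{L+1}}$. Each of the $2^L$ terms in \eqref{U} is an average of convolutions with products $k_1(x_1)k_2(x_2)$, whose factors have the form $k(x)=\ell^{-1}\check\chi((x-z)/\ell)$ with $\lambda\leq\ell\leq1$ and $0\leq z\leq1$. Such a function satisfies $\int(1+|x|)|k|\less1$ and $\int|k'|\less\lambda^{-1}$. So if $f$ is supported in an interval $I$ and has mean zero, then
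\begin{align*}
\int_{(\gamma I)^c}|k*f|\less\min\Big(\frac{|I|}\lambda,\frac1{\gamma|I|}\Big)\|f\|_{L^1}\leq(\gamma\lambda)^{-\frac12}\|f\|_{L^1}.
\end{align*}
Write $R=I_1\times I_2$, and apply this in the variable $x_i$ on the set $\{x_i\notin\gamma I_i\}$, for $i=1,2$. Since $\|a\|_{L^1}\leq1$, the integral in the lemma is $\less2^L(\gamma\lambda)^{-1/2}$. It remains to note that $L+\kappa2^L\leq8^{L+1}$.
\end{proof}

\section{Proof of Theorems \ref{t:one} and \ref{t:loss}}\label{s:final}

Both operators have the form
\begin{align*}
T=\sum_{k\geq1}c_kU_k,\qquad c_k>0,\qquad\sum_kc_k<\infty,
\end{align*}
where $U_k$ is an operator \eqref{U} conjugated by a dyadic dilation. Lemmas \ref{l:atoms}, \ref{l:lower}, and \ref{l:tail} are unaffected by such dilations, apart from the location of the spectrum. We choose the dilations so that the frequency supports of the operators $\Delta_{j(w)}$ belonging to different $k$ lie in disjoint strips $\{A_k<\xi_1<A_{k+1}\}$. Then $T$ is a scalar convolution operator, and $Tf=c_kU_kf$ for the test function that Lemma \ref{l:lower} provides for $U_k$. Let $b_k$ and $L_k$ be the parameters of $U_k$. It follows that
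\begin{align}
\|T\|_{H^q\to L^q}\gtrsim\sup_kc_k(b_kL_k)^{\frac1q-\frac12}\qquad\text{for }0<q<2.\label{blowup}
\end{align}
On the other hand, $\|Ta\|_{H^p}^p\leq\sum_kc_k^p\|U_ka\|_{H^p}^p$ for $0<p\leq1$.

\begin{proof}[Proof of Theorem \ref{t:one}]
Use case (I), with $L_k=2^k$ and $c_k=k^{-2}L_k^{-\beta}$. Lemma \ref{l:atoms} gives $\|Ta\|_{H^1}\less1$ for all rectangle $1$-atoms. By Lemmas \ref{l:atoms} and \ref{l:tail},
\begin{align*}
\int_{(\gamma R)^c}|Ta|\less\sum_kk^{-2}L_k^{-\beta}\min\big(1,2^{8^{L_k+1}}\gamma^{-\frac12}\big).
\end{align*}
The terms with $2^{8^{L_k+1}}\leq\gamma^{1/4}$ contribute $O(\gamma^{-1/4})$. The remaining terms have $L_k\gtrsim\log\log\gamma$, so they contribute $O((\log\log\gamma)^{-\beta})$.

If $\frac1q-\frac12>\beta$, then the right side of \eqref{blowup} is infinite. A scalar Fourier multiplier has the same norm on $L^q$ and on $L^{q'}$, so $T$ is also unbounded when $\frac12-\frac1q>\beta$.
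\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loss}]
Use case (II), with $M=L_k=2^k$ and
\begin{align*}
c_k=k^{-2/p}\,2^{-2k(\frac1p-\frac12)}.
\end{align*}
Here $M^2+2L_kM=3\cdot2^{2k}$, so Lemma \ref{l:atoms} gives $\|Ta\|_{H^p}^p\less\sum_kk^{-2}$ for all rectangle $p$-atoms. But $b_kL_k=2^{3k}$. Hence the right side of \eqref{blowup} is infinite whenever $3(\frac1q-\frac12)>2(\frac1p-\frac12)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLRW} O. Bakas, E. Latorre, D. C. Rinc\'on Mart\'inez, and J. Wright, \emph{A class of multiparameter oscillatory singular integral operators: endpoint Hardy space bounds}, arXiv:1803.01046.

\bibitem{BCHYY} F. Bu, Y. Chen, T. Hyt\"onen, D. Yang, and W. Yuan, \emph{Real-variable theory of matrix-weighted multi-parameter Besov--Triebel--Lizorkin-type spaces}, arXiv:2603.25137.

\bibitem{CS} A. Carbery and A. Seeger, \emph{$H^p$- and $L^p$-variants of multiparameter Calder\'on-Zygmund theory}, Trans. Amer. Math. Soc. \textbf{334} (1992), 719--747.

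\bibitem{C} L. Carleson, \emph{A counter example for measures bounded on $H^p$ for the bi-disc}, Mittag-Leffler Report No. 7, 1974.

\bibitem{CF} S.-Y. A. Chang and R. Fefferman, \emph{Some recent developments in Fourier analysis and $H^p$-theory on product domains}, Bull. Amer. Math. Soc. \textbf{12} (1985), 1--43.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{F} R. Fefferman, \emph{Calder\'on-Zygmund theory for product domains: $H^p$ spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{83} (1986), 840--843.

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{GS} R. F. Gundy and E. M. Stein, \emph{$H^p$ theory for the poly-disc}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76} (1979), 1026--1029.

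\bibitem{HLLL} Y. Han, M.-Y. Lee, C.-C. Lin, and Y.-C. Lin, \emph{Calder\'on-Zygmund operators on product Hardy spaces}, J. Funct. Anal. \textbf{258} (2010), 2834--2861.

\bibitem{HLR} Y. Han, G. Lu, and Z. Ruan, \emph{Boundedness criterion of Journ\'e's class of singular integrals on multiparameter Hardy spaces}, J. Funct. Anal. \textbf{264} (2013), 1238--1268.

\bibitem{HL} J. Hart and G. Lu, \emph{Hardy space estimates for Littlewood-Paley-Stein square functions and Calder\'on-Zygmund operators}, arXiv preprint, 2015.

\bibitem{J1} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. \textbf{96} (1986), 593--598.

\bibitem{J2} J.-L. Journ\'e, \emph{Two problems of Calder\'on-Zygmund theory on product-spaces}, Ann. Inst. Fourier (Grenoble) \textbf{38} (1988), 111--132.

\bibitem{LMR} W. Littman, C. McCarthy, and N. Rivi\`ere, \emph{The non-existence of $L^p$ estimates for certain translation-invariant operators}, Studia Math. \textbf{30} (1968), 219--229.

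\bibitem{M} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem{NS} A. Nagel and E. M. Stein, \emph{On certain maximal functions and approach regions}, Adv. Math. \textbf{54} (1984), 83--106.

\bibitem{ST} H.-J. Schmeisser and H. Triebel, \emph{Topics in Fourier Analysis and Function Spaces}, Wiley, 1987.

\bibitem{T} T. Tao, \emph{Dyadic product $H^1$, $BMO$, and Carleson's counterexample}, expository note.

\end{thebibliography}

\end{document}
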